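# A short proof of ill-posedness for the complete Euler system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feireisl, Klingenberg, Kreml and Markfelder proved that every piecewise constant initial density and temperature can be completed by a bounded initial velocity so that the complete Euler system has infinitely many entropy solutions. We give a short proof from first principles, including the convex integration that they quote. It uses one explicit trace-free wave, one matrix identity and Pythagoras' theorem.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^N$ be a bounded domain. The unknowns are the density $\varrho$, the temperature $\vartheta$ and the velocity $u$. The pressure $p$, internal energy $e$ and entropy $s$ are given functions of $(\varrho,\vartheta)$, and $E=\frac12\varrho|u|^2+\varrho e$. The external force has potential $\Phi=\Phi(x)$. A subscript $0$ denotes the value on the initial data. The operators $\nabla$, $\operatorname{div}$ and $\Delta$ act in $x$.

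As in [FKKM, Definition 2.1], an *entropy solution* on $(0,T)\times\Omega$ satisfies

$$\iint \varrho\,\partial_t\varphi+\varrho u\cdot\nabla\varphi=-\int_\Omega\varrho_0\,\varphi(0),\tag{1}$$

$$\iint \varrho u\cdot\partial_t\boldsymbol\varphi+(\varrho u\otimes u+pI):\nabla\boldsymbol\varphi+\varrho\nabla\Phi\cdot\boldsymbol\varphi=-\int_\Omega\varrho_0u_0\cdot\boldsymbol\varphi(0),\tag{2}$$

$$\iint E\,\partial_t\varphi+(E+p)u\cdot\nabla\varphi+(\varrho u\cdot\nabla\Phi)\,\varphi=-\int_\Omega E_0\,\varphi(0),\tag{3}$$

$$\iint \varrho Z(s)\,\partial_t\varphi+\varrho Z(s)u\cdot\nabla\varphi\le-\int_\Omega\varrho_0Z(s_0)\,\varphi(0).\tag{4}$$

The double integrals are over $(0,T)\times\Omega$, and the test functions belong to $C_c^\infty([0,T)\times\mathbb R^N)$. In (4), $\varphi\ge0$, and $Z\in C^2(\mathbb R)$ is nondecreasing, concave and bounded above.

In (2) one requires $\boldsymbol\varphi\cdot n=0$ on $\partial\Omega$. We use this only in the form $\int_\Omega\operatorname{div}(f\boldsymbol\varphi)\,dx=0$ for $f\in C^1(\mathbb R^N)$, which is also its meaning when $\partial\Omega$ is rough.

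A function is *piecewise constant* if it is constant on each of finitely many disjoint open subsets of $\Omega$ that cover $\Omega$ up to a null set.

**Theorem 1.** *Let $N\ge2$ and $\Phi=0$, and let $\varrho_0,\vartheta_0>0$ be piecewise constant. There is $u_0\in L^\infty(\Omega;\mathbb R^N)$ such that, for every $T\in(0,\infty]$, problem (1)–(4) has a continuum of distinct bounded solutions. They satisfy (4) with equality, for every $Z$ and for test functions of any sign.*

This contains the main theorem of Feireisl, Klingenberg, Kreml and Markfelder [FKKM, Theorem 2.6], which gives infinitely many such solutions for $N=2,3$ on a given time interval. Section 4 also recovers their theorem for driven fluids. Their singular limit result is independent of these two theorems and is not considered here.

### Previous proofs

The proof in [FKKM] glues incompressible flows of constant speed, following Luo, Xie and Xin [LXX]. The difficulty lies in the existence of these flows and of their common initial value. This is quoted from Chiodaroli [C] and Feireisl [F], who build on De Lellis and Székelyhidi [DS1, DS2]. Written out, that route has five parts:

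1. computing the convex hull of the set of Euler states of a given speed;
2. finding long segments in this hull by Carathéodory's theorem;
3. constructing localized waves along those segments;
4. a Baire category argument in $C([0,T];L^2_{\rm weak})$, with perturbation estimates uniform in time;
5. a second iteration, which produces the initial velocity.

Later work gives general frameworks [M, BMT] and further conclusions, such as solutions with finitely many states [AF]. The paper [AF] again quotes its convex integration step.

Two simplifications of the method are relevant here. Chen, Vasseur and Yu [CVY] obtain initial data by restarting a solution at a typical time; see also [AF]. This removes part 5 and the uniformity in time, but they retain parts 1–3 and the Baire argument.

Demmel and Wiedemann [DW] recently gave a direct iteration for the incompressible equations, using shear waves along the top eigenvector of the Reynolds stress. As they point out, they can use their perturbation because they need to control only the total energy, and not the energy density. The gluing behind Theorem 1 requires the speed and the pressure to be prescribed pointwise.

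### What is new

The contribution is the proof, and its main point is that the top-eigenvector step can be carried out with exact pointwise control. We give the shear wave a trace-free stress and localize it by the formula

$$(w,W)=\big(\Delta g,\,-\partial_t(\nabla g+\nabla g^{T})\big),\qquad \operatorname{div}g=0.$$

Its amplitude is proportional to the top eigenvalue, rather than to its square root as in [DW]. One computation (Lemma 3) then replaces parts 1–3, and one inequality, (10), replaces part 4.

The iteration only has to produce one flow, with no initial condition. Non-uniqueness follows afterwards by cutting out a ball and filling it separately. No result on convex integration is assumed.

Several ingredients are borrowed. The matrix identity in (9) appears in [DS2], where it serves to identify the extreme points of the convex hull. Localization by potentials goes back to [DS1, DS2]. The top-eigenvector shear wave appears in [DW], the restart in [CVY], and the final gluing in [LXX, FKKM].

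## 2. Filling an open set with a flow of prescribed speed

Put $F(v)=v\otimes v-\frac1N|v|^2I$. Let $U\subset\mathbb R^{1+N}$ be open, and let $h:U\to(0,\infty)$ be bounded and continuous. A *filling* of $U$ is a field $v\in L^\infty(\mathbb R^{1+N};\mathbb R^N)$ such that $|v|^2=h$ a.e. in $U$, $v=0$ a.e. outside $U$, and

$$\operatorname{div}v=0,\qquad\partial_tv+\operatorname{div}F(v)=0\qquad\text{in }\mathcal D'(\mathbb R^{1+N}).\tag{5}$$

Fillings can be added. If countably many disjoint open subsets cover $U$ up to a null set, then the sum of fillings of these subsets is a filling of $U$. Indeed, at almost every point at most one summand is nonzero, so (5) follows by dominated convergence.

**Proposition 2.** *For $N\ge 2$, a filling exists for every $U$ and $h$ as above.*

Every nonempty open subset of a Euclidean space is, up to a null set, the union of an infinite sequence of disjoint open dyadic cubes whose closures it contains. We may therefore assume that $U$ is a cube and that $h$ is continuous on $\overline U$, with $0<h\le c^2$ for a constant $c>0$. Below, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(U)$.

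A *subsolution* is a pair $(v,S)\in C_c^\infty(U)$, with $v$ a vector field and $S$ a symmetric trace-free matrix field, such that

$$\operatorname{div}v=0,\qquad\partial_tv+\operatorname{div}S=0,\tag{6}$$

and such that

$$R:=\frac hN I+S-v\otimes v\quad\text{is positive definite on }\overline U.$$

The pair $(0,0)$ is a subsolution. Since $\operatorname{tr}R=h-|v|^2$, every subsolution satisfies

$$|v|\le c,\qquad 0<R\le(\operatorname{tr}R)I\le c^2I.\tag{7}$$

Our aim is to drive $R$ to zero.

**Lemma 3.** *There is $\kappa=\kappa(N,c)>0$ with the following property. For every subsolution $(v,S)$ there is a sequence of subsolutions $(v+w,S+W)$ along which*

$$\|w\|^2\ge\kappa\|\operatorname{tr}R\|^2\qquad\text{and}\qquad\langle w,f\rangle\to0\quad\text{for each }f\in C_c^\infty(U;\mathbb R^N).$$

*Proof.* Fix a nonzero $\chi\in C_c^\infty((0,1)^{1+N})$ with $0\le\chi\le1$. Divide $U$ into equal cubes of side $\varepsilon$, and let $\varepsilon\to0$. All error terms below are uniform over these cubes.

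*The wave.* Consider one cube $C=y+\varepsilon(0,1)^{1+N}$. Let $\lambda$ be the largest eigenvalue of $R(y)$, with unit eigenvector $\xi$. Since $N\ge2$, we can write

$$v(y)=\alpha\xi+\beta\eta,\qquad \eta\perp\xi,\quad|\eta|=1,\quad|\alpha|,|\beta|\le c.$$

Set

$$a=\frac{\lambda}{4c},\qquad\chi_C=\chi\Big(\frac{\cdot-y}{\varepsilon}\Big),\qquad\omega=\frac{\eta\cdot x-\beta t}{\varepsilon^2},\qquad\psi=\varepsilon^6a\,\chi_C\sin\omega.$$

With $\partial_\xi=\xi\cdot\nabla$ and $\partial_\eta=\eta\cdot\nabla$, define on $C$

$$g=\eta\,\partial_\xi\psi-\xi\,\partial_\eta\psi,\qquad w=\Delta g,\qquad W=-\partial_t(\nabla g+\nabla g^T).$$

Doing this in every cube gives $g,w,W\in C_c^\infty(U)$. Clearly $\operatorname{div}g=0$. Hence $\operatorname{div}w=0$, $\operatorname{tr}W=0$ and $\operatorname{div}W=-\partial_t\Delta g=-\partial_tw$. So $(w,W)$ solves (6).

Both $w$ and $W$ consist of third derivatives of $\psi$. A derivative costs a factor $\varepsilon^{-2}$ when it falls on the sine, and only $\varepsilon^{-1}$ when it falls on $\chi_C$. Therefore, with $\sigma=a\chi_C\cos\omega$,

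$$w=\sigma\xi+O(\varepsilon),\qquad W=\sigma\beta\,(\xi\otimes\eta+\eta\otimes\xi)+O(\varepsilon).\tag{8}$$

*Positivity.* Let $R'$ be the matrix associated with $(v+w,S+W)$. On $\overline C$, uniform continuity gives $R=R(y)+o(1)$ and $v=\alpha\xi+\beta\eta+o(1)$. By (8), the terms containing $\beta$ cancel in

$$\begin{aligned}R'&=R+W-v\otimes w-w\otimes v-w\otimes w\\&=R(y)-(2\alpha\sigma+\sigma^2)\,\xi\otimes\xi+o(1).\end{aligned}\tag{9}$$

By (7), $|\sigma|\le a\le c$, so $2\alpha\sigma+\sigma^2\le3ca=\frac34\lambda$. Since $\lambda\,\xi\otimes\xi\le R(y)$, we get

$$R'\ge\tfrac14R(y)-o(1)I.$$

The matrix $R$ is uniformly positive definite on the compact set $\overline U$. Thus $(v+w,S+W)$ is a subsolution for small $\varepsilon$.

*Size.* We have $\cos^2\omega=\frac12+\frac{\varepsilon^2}4\partial_\eta\sin2\omega$. So (8) and one integration by parts give

$$\int_C|w|^2=|C|\Big(\frac{a^2}2\int\chi^2+O(\varepsilon)\Big).$$

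Moreover $a\ge\operatorname{tr}R(y)/(4Nc)$, because $\lambda$ is the largest eigenvalue. Summing over the cubes and passing to the limit in the Riemann sums, we obtain

$$\liminf_{\varepsilon\to0}\|w\|^2\ge2\kappa\|\operatorname{tr}R\|^2>0,\qquad\kappa:=\frac{\int\chi^2}{64N^2c^2}.$$

This gives the required lower bound for small $\varepsilon$. Finally, $\langle w,f\rangle=\langle g,\Delta f\rangle=O(\varepsilon^4)$. ∎

*Proof of Proposition 2.* Start from $(v_0,S_0)=(0,0)$. By Lemma 3, choose subsolutions $(v_j,S_j)$, with associated matrices $R_j$, such that

$$\|v_{j+1}-v_j\|^2\ge\kappa\|\operatorname{tr}R_j\|^2,\qquad|\langle v_{j+1}-v_j,v_i\rangle|\le2^{-j}\quad\text{for }0\le i\le j.$$

For $k>i$, summation gives $|\langle v_k-v_i,v_i\rangle|\le2^{1-i}$. Hence

$$\|v_k-v_i\|^2\le\|v_k\|^2-\|v_i\|^2+2^{2-i}.\tag{10}$$

The numbers $\|v_j\|^2$ are bounded by (7). They converge, because (10) implies $\limsup_i\|v_i\|^2\le\liminf_k\|v_k\|^2$. By (10) again, $(v_j)$ is a Cauchy sequence in $L^2$. Call its limit $v$.

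Since $\|v_{j+1}-v_j\|\to0$, we have $\operatorname{tr}R_j\to0$ in $L^2(U)$, and so $R_j\to0$ by (7). As the $v_j$ are uniformly bounded, it follows that $|v|^2=h$ a.e. in $U$ and

$$S_j=R_j+v_j\otimes v_j-\frac hNI\longrightarrow F(v)\quad\text{in }L^2(U).$$

Extended by zero, the pairs $(v_j,S_j)$ solve (6) on all of $\mathbb R^{1+N}$. Passing to the limit gives (5). ∎

## 3. Proof of Theorem 1

The past and the future can be filled independently. This produces two flows with the same initial value.

**Lemma 4.** *Let $Q\subset\mathbb R^N$ be an open cube, let $h:Q\to(0,\infty)$ be bounded and continuous, and let $\delta>0$. There are a field $v_*$ on $Q$ and fields $v^0,v^1$ on $(0,\infty)\times Q$ such that:*

- *$|v_*|^2=|v^0|^2=|v^1|^2=h$ a.e.;*
- *$v^0\ne v^1$ on a subset of $(0,\delta)\times Q$ of positive measure;*
- *for $v=v^0$ and $v=v^1$, and all test functions in $C_c^\infty([0,\infty)\times\mathbb R^N)$,*

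$$\int_0^\infty\!\!\int_Qv\cdot\nabla\varphi=0,\qquad\int_0^\infty\!\!\int_Qv\cdot\partial_t\boldsymbol\varphi+F(v):\nabla\boldsymbol\varphi=-\int_Qv_*\cdot\boldsymbol\varphi(0).\tag{11}$$

*Proof.* *Two futures.* Let $V^0$ be a filling of $U=(0,\infty)\times Q$. Since $V^0\neq0$ a.e. in $U$, Lebesgue's differentiation theorem gives an open ball $B\subset(0,\delta/2)\times Q$ with $\int_BV^0\ne0$.

Let $V^1$ be the sum of a filling of $B$ and a filling of $U\setminus\overline B$. It is also a filling of $U$. Any filling of $B$ has integral zero, as one sees by testing $\operatorname{div}v=0$ with functions equal to $x_1,\dots,x_N$ near $\overline B$. Thus $\int_BV^1=0$, and $V^1$ differs from $V^0$ on $B$.

*One past.* Let $P$ be a filling of $(-\infty,0)\times Q$. Almost every $\tau\in(-\delta/2,0)$ is a Lebesgue point of $t\mapsto P(t,\cdot)\in L^1(Q)$ and satisfies $|P(\tau,\cdot)|^2=h$ a.e. in $Q$. Fix such a $\tau$ and put

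$$v_*=P(\tau,\cdot),\qquad v^k(t,x)=(P+V^k)(t+\tau,x),\quad k=0,1.$$

Both $v^k$ are fillings of $\mathbb R\times Q$, and they differ in $(0,\delta)\times Q$.

Let $\zeta$ be smooth, with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. Test (5) with $\zeta(t/r)\varphi$ and $\zeta(t/r)\boldsymbol\varphi$, and let $r\downarrow0$. By the choice of $\tau$, the term containing $r^{-1}\zeta'(t/r)$ tends to $\int_Qv_*\cdot\boldsymbol\varphi(0)$. This proves (11). ∎

*Proof of Theorem 1.* Cover $\Omega$, up to a null set, by an infinite sequence of disjoint open cubes $Q_1,Q_2,\ldots\subset\Omega$ on each of which $\varrho_0$ and $\vartheta_0$ are constant. Fix a constant $\Lambda>\max p_0$ and set

$$h=\frac{N(\Lambda-p_0)}{\varrho_0}.$$

Apply Lemma 4 on $Q_i$ with $\delta=1/i$, obtaining $v_{*,i}$, $v_i^0$ and $v_i^1$. For any sequence $(k_i)\in\{0,1\}^{\mathbb N}$, define

$$\varrho=\varrho_0,\qquad\vartheta=\vartheta_0,\qquad u=v_i^{k_i},\qquad u_0=v_{*,i}\qquad\text{for }x\in Q_i.$$

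The field $u_0$ does not depend on $(k_i)$. Since $|u|^2=|u_0|^2=h$ a.e., both fields are bounded and $E=E_0$ a.e. We verify (1)–(4) for $T=\infty$, which implies them for every $T$.

Let $f,b\in L^\infty(\Omega)$, with $b$ constant on each $Q_i$. Multiply the first identity in (11) by $b|_{Q_i}$ and sum over $i$. Since $f$ is independent of time, we get

$$\iint f\,\partial_t\varphi+b\,u\cdot\nabla\varphi=-\int_\Omega f\,\varphi(0).\tag{12}$$

The three choices

$$(f,b)=(\varrho_0,\varrho_0),\qquad(E_0,E_0+p_0),\qquad\big(\varrho_0Z(s_0),\varrho_0Z(s_0)\big)$$

give (1), (3), and equality in (4).

Next, multiply the second identity in (11) by $\varrho_0|_{Q_i}$ and sum over $i$. By the choice of $h$,

$$\varrho_0F(u)=\varrho_0u\otimes u+p_0I-\Lambda I.$$

The last term contributes $-\Lambda\iint\operatorname{div}\boldsymbol\varphi$, which vanishes when $\boldsymbol\varphi\cdot n=0$. This proves (2).

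Finally, fix $T>0$. Two sequences that differ at an index $i>1/T$ give solutions that differ in $(0,T)\times Q_i$. So there is a continuum of distinct solutions on $(0,T)\times\Omega$. ∎

**Remark.** By (11), for each $\boldsymbol\phi\in C_c^\infty(\mathbb R^N;\mathbb R^N)$ the function $t\mapsto\int_\Omega u\cdot\boldsymbol\phi$ agrees a.e. with a Lipschitz function whose value at $0$ is $\int_\Omega u_0\cdot\boldsymbol\phi$. Since $u$ is bounded, it has a representative in $C_{\rm weak}([0,\infty);L^2(\Omega))$ with $u(0)=u_0$. As in [FKKM], the kinetic energy is prescribed at $t=0$ and almost everywhere in space-time.

## 4. Driven fluids

The same argument gives [FKKM, Theorem 2.8], where both $\varrho_0$ and $\vartheta_0$ are assumed constant.

**Theorem 5.** *Let $N=2$ and $\Phi\in C^1(\mathbb R^2)$. Let $\varrho_0>0$ be constant and let $\vartheta_0>0$ be piecewise constant. Then the conclusion of Theorem 1 holds.*

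*Proof.* Repeat the construction with

$$h=\frac{2(\Lambda-p_0+\varrho_0\Phi)}{\varrho_0},\qquad\Lambda>\sup_\Omega(p_0-\varrho_0\Phi).$$

The proofs of (12), of (1), of equality in (4), and of distinctness are unchanged. Now

$$\varrho_0F(u)=\varrho_0u\otimes u+p_0I-(\Lambda+\varrho_0\Phi)I.$$

For $\boldsymbol\varphi\cdot n=0$ we have $-\int_\Omega(\Lambda+\varrho_0\Phi)\operatorname{div}\boldsymbol\varphi=\int_\Omega\varrho_0\nabla\Phi\cdot\boldsymbol\varphi$. This gives (2).

For the energy, note that $E_0+p_0=b+\varrho_0\Phi$, where $b=\Lambda+\varrho_0e_0$ is constant on each $Q_i$. The first identity in (11) extends to $C_c^1$ test functions, so

$$\iint u\cdot\nabla(\varrho_0\Phi\varphi)=0.$$

Adding this to (12) with $f=E_0$ gives (3). ∎
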